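# The memory needed for Monte Carlo wavefunction simulations of spin–position entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Monte Carlo wavefunction method for an atom of any spin, moving in any number of dimensions through a magnetic field that may have zeros. We prove that it reproduces the full density matrix to any prescribed accuracy. The atom feels a spin-dependent force of size at most $G$ and undergoes momentum diffusion at a rate $D$. Each simulated atom is one classical trajectory carrying a small periodic grid. Up to logarithms of the accuracy and of the number of timesteps, the grid needs $\max(1,\Lambda^{1/5})$ points per axis, where $\Lambda=m\hbar G^4/D^3$. In one dimension this is optimal: any method with the same guarantee needs of order $\Lambda^{1/5}$ bits per atom. In every dimension, $D\sim\hbar^{1/3}$ is the threshold between polylogarithmic memory and memory growing as a power of $1/\hbar$. The threshold holds even if only spin-resolved position densities are wanted.

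## Introduction

An atom in a magnetic field gradient feels a force that depends on its spin, so a superposition of spin states becomes entangled with position. A grid covering a whole trap is too large to be practical, and one would prefer to follow classical trajectories.

Billington, Watkins, Anderson and Turner [1] proposed such a Monte Carlo wavefunction (MCWF) method for spin $\frac12$ in one dimension. An atom moves under the force on one spin state, hops when population is transferred, and has its other component damped at an estimated decoherence rate. They supported the method with numerical comparisons, and left higher spins and dimensions open. It was developed further in [2], and belongs to the family of surface hopping methods [3, 4].

Can a trajectory method come with a guarantee? The guarantees we know of are asymptotic and apply to restricted situations. For two levels, Landau–Zener hopping is proven correct at conical and avoided crossings when the branches do not interfere [5, 6]. The theorem of [6], for instance, covers one passage and smooth observables, with error $O(\hbar^{1/32})$. A version with complex weights converges when the surfaces are separated [7]. With decoherence $D\gg\hbar^{4/3}$, Hernández, Ranard and Riedel [8] approximate a spinless particle in trace norm by a mixture of Gaussians, with an error bound no smaller than order $\sqrt\hbar\,t$. Completely positive classical–quantum dynamics has also been derived as a scaling limit [9].

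An error floor is a problem for Majorana losses. A quadrupole trap loses a fraction of order $\hbar$ of its atoms per orbit [10], which is smaller than all of the error bounds just quoted.

The closest earlier method to ours is quantum state diffusion with a moving basis [11, 12]. It exploits the localization of monitored wavefunctions, and adjusts the size of the basis during the run. We know of no a priori bound on that size for spin-dependent forces. These forces work against localization, and a monitored spin-$\frac12$ atom does not in general follow a classical orbit [13].

Here we construct a moving-grid method for which the size can be bounded in advance (Theorem 1). The bound assumes nothing about energy gaps, level crossings or the number of passages, and has no error floor. We then show that its dependence on the decoherence is the best possible in one dimension (Theorem 2), and that its threshold is the best possible in any dimension (Theorem 3).

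Decoherence is part of our model, whereas [1] invokes collisions only to argue that interference can be neglected. The lower bounds show that this is necessary: without decoherence, no method with a small memory is accurate for all fields.

## Localization from momentum diffusion

Consider an atom of mass $m$ with $n$ internal states in $d$ dimensions. Its density matrix obeys the position decoherence equation [14]:

$$
\dot\rho=-\frac i\hbar\Big[\frac{\hat p^2}{2m}+V(\hat x,t),\rho\Big]-\frac D{2\hbar^2}\sum_{j=1}^d[\hat x_j,[\hat x_j,\rho]].\tag{1}
$$

Here $V$ is a Hermitian $n\times n$ matrix, piecewise continuous in time. For spin $F$ it is the Zeeman Hamiltonian, with $n=2F+1$. The last term adds variance to each momentum component at the rate $D$.

We say that $V$ has *gradient* $G$ and *bandwidth* $\kappa$ if $\|\partial_jV\|\le G$ everywhere and its spatial Fourier transform is supported in $|k_j|\le\kappa$. Linear fields have $\kappa=0$. General smooth fields are treated in the Discussion. We place no limit on $V$ itself or on how quickly it changes in time.

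The initial state $\psi_0$ is any spinor times a minimum-uncertainty Gaussian, centered on $(X_0,P_0)$ and with position standard deviation $\sigma$ on each axis. Mixtures of such states are handled by sampling.

How much of phase space must a simulation keep? A rough estimate suggests the answer. In a time $t$, spin components separate by about $Gt^2/m$ in position and $Gt$ in momentum. Equation (1) destroys their coherence once $DG^2t^5\sim m^2\hbar^2$. By then they span an area $G^2t^3/m\sim\hbar\Lambda^{1/5}$, where:

$$
\Lambda=\frac{m\hbar G^4}{D^3}.\tag{2}
$$

If $\Lambda<1$ the components decohere before they separate, and the relevant time is instead that of free spreading. We therefore define:

$$
\tau=\min\Big\{\Big(\frac{m\hbar}D\Big)^{1/2},\Big(\frac{m^2\hbar^2}{DG^2}\Big)^{1/5}\Big\},\qquad \nu=\max\{1,\Lambda^{1/5}\}.\tag{3}
$$

In units with $\hbar=m=\tau=1$, both cases of (3) give:

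$$
D=1/\nu,\qquad G^2\le\nu.\tag{4}
$$

## Method

We work in the units of (4). The last term of (1) is realized as a sequence of weak position measurements [15]. A linear filter turns their results into a classical trajectory $(X,P)$, as in quantum state estimation [16]. The spinor is propagated by the split-step Fourier method [17] on a grid that follows this trajectory.

The filter never evaluates a force. We therefore need not choose a spin state to track, or a direction in which to rescale the velocity.

Divide $[0,T]$ into $J$ steps of length $h$, and write $t_k=kh$. For a grid of $N$ points per axis, put:

$$
L=\sqrt{2\pi N},\qquad\Delta=L/N=2\pi/L,\qquad Q(Y)=Y+[-L/2,L/2)^d.
$$

### Algorithm

For each atom, draw offsets $s$ and $u$ independently and uniformly from $[0,\Delta)^d$. The *position grid* consists of the points of $s+\Delta\mathbb Z^d$ in $Q(X)$. The *momentum grid* consists of the points of $u+\Delta\mathbb Z^d$ in $Q(P)$.

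Start at $(X_0,P_0)$, and let $\phi(x)\in\mathbb C^n$ be the normalized samples of $\psi_0$ on the position grid. Then repeat the following steps.

1. Evolve the spin at each grid point, $\phi(x)\to U_k(x)\phi(x)$. Here $U_k(x)$ is the propagator of $V(x,t)$ from $t_k$ to $t_{k+1}$ at fixed $x$.

2. Choose a grid point with probability $|\phi(x)|^2$. Add Gaussian noise of variance $1/(4Dh)$ to each of its coordinates, and call the result $y$. Multiply $\phi(x)$ by $e^{-Dh|x-y|^2}$ and normalize.

3. Advance the trajectory:
$$
X'=X+hP+2h(y-X),\qquad P'=P+h(y-X).\tag{5}
$$

4. Using a discrete Fourier transform, write $\phi(x)=\sum_pc(p)e^{ip\cdot x}$ on the old position grid, with $p$ running over the new momentum grid. Multiply $c(p)$ by $e^{-ih|p|^2/2}$, and evaluate the sum on the new position grid.

At any step, the atom's wavefunction is the band-limited interpolation:

$$
\tilde\psi=I\phi=\sum_x\phi(x)\,e_x,\qquad \hat e_x(p)=L^{-d/2}e^{-ip\cdot x}\,\mathbf 1_{Q(P)}(p),\tag{6}
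$$

where the hat on a function denotes its unitary Fourier transform. The $e_x$ are orthonormal. The method's density matrix $\tilde\rho$ is the mean of $|\tilde\psi\rangle\langle\tilde\psi|$ over runs. All runs have equal weight.

## Results

The results are analytical, and are proved in the supplementary information. Errors are measured in the trace norm $\|\cdot\|_1$, which bounds the error in every measurement probability.

### Accuracy

**Theorem 1.** *Let $D>0$ and $0<\delta<1$, and let $V$ have gradient $G$ and bandwidth $\kappa$. In the units of (4), put $w=\sigma^2+\sigma^{-2}$ and $p_*=|P_0|+1/\sigma+GT+2\sqrt{DT}+\kappa$. Choose $J$ and $N$ so that:*

$$
h=\frac TJ\le\min\Big\{\frac12,\frac\delta{4dp_*^2}\Big\},\tag{7}
$$

$$
\sqrt{2\pi N}\ge7\sqrt\nu+2\sqrt{(7\nu+2w)\beta}+2\kappa\beta,\qquad\beta=2\ln\frac{80\sqrt d\,J}\delta.\tag{8}
$$

*Then $\|\tilde\rho(t_k)-\rho(t_k)\|_1\le\delta$ for all $k\le J$.*

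It is thus enough to take:

$$
N=O\big((\nu+w)\beta+\kappa^2\beta^2\big).\tag{9}
$$

This does not depend on the spin. It depends on the accuracy, the duration and the atom's energy only through the logarithm $\beta$.

### The Majorana problem

Theorem 1 applies directly to an atom of any spin in a three-dimensional quadrupole field, for which $\kappa=0$. Suppose that $\Lambda\le1$ and $w=O(1)$. Then $T$ and $1/\delta$ may be any fixed powers of $1/\hbar$, with $N=O(\log(1/\hbar))$. Majorana losses are then resolved with small relative error, over arbitrarily many passages near the field zero.

For large $\Lambda$ the grid grows as $\Lambda^{1/5}$. Could another representation do better, such as a collection of Gaussians or a tensor network? To decide this we take the one-dimensional field of [1], and let its transverse component vary in time:

$$
V=Gx\,\hat\sigma_z+\tfrac12\hbar\Omega(t)\,\hat\sigma_x.\tag{10}
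$$

We say that a method uses an *$M$-bit record* if its output $\tilde\rho$ is a mixture of density matrices from a list of $2^M$, and the list does not depend on $\Omega$. The list may depend on random numbers drawn independently of $\Omega$. No limit is placed on the computation that produces the record.

**Theorem 2.** *Let the atom start spin up, with $X_0=P_0=0$ and $\sigma\le GT^2/m$. Suppose that $0\le DG^2T^5\le m^2\hbar^2/32$. A method with an $M$-bit record that achieves $\|\tilde\rho(T)-\rho(T)\|_1\le\frac1{10}$ for every $\Omega(t)$ must have:*

$$
M\ge\frac1{12}\Big\lfloor\frac{\sigma GT}{2\hbar}\Big\rfloor-\frac12.\tag{11}
$$

For $\Lambda\ge1$, choosing $T=\tau/2$ and $\sigma=GT^2/m$ gives $M\ge\Lambda^{1/5}/192-1$.

In this example $w=O(\nu)$, so Theorem 1 uses $O(\Lambda^{1/5}\log\Lambda)$ amplitudes. The final amplitudes, offsets and window center can each be rounded to $O(\log\Lambda)$ bits at negligible cost in accuracy, since the center is polynomially bounded except with small probability. The upper and lower bounds therefore agree to within a factor of order $\log^2\Lambda$.

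### The Stern–Gerlach experiment

Surface hopping methods do not aim at the whole density matrix. Often only a representative position and spin for each atom is wanted. This does not move the threshold.

Call a method *time-stepping with $M$ bits* if it sees the field only up to the current time, and retains at most $M$ bits from before $T/2$. It may use unlimited computation, and random numbers that are available at all times. The $M$ bits may describe many interacting trajectories.

**Theorem 3.** *There are constants $c,\delta_0>0$, depending only on $d$, with the following property. Suppose that $0\le DG^2T^5\le c\,m^2\hbar^2$ and $G^2T^3\ge m\hbar/c$. Then there is a Gaussian initial state, and a family of potentials $b(x,t)\hat\sigma_z$ of gradient $G$ and bandwidth $(m/\hbar T)^{1/2}$, for which any time-stepping method that samples position and $\hat\sigma_x$ at time $T$ to within total variation distance $\delta_0$ has:*

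$$
M\ge c\,\Big(\frac{G^2T^3}{m\hbar}\Big)^{d/4}.\tag{12}
$$

For large $\Lambda$, taking $T=c^{1/5}\tau$ gives $M\gtrsim\Lambda^{d/20}$. The examples have $w=O(\nu)$ and $\kappa=O(1)$, so they lie within the scope of (9).

Now fix $m$, $G$ and a maximum duration, and let $\hbar\to0$. If $D\gtrsim\hbar^{1/3}$, polylogarithmic memory suffices for all such problems. If $D\lesssim\hbar^{1/3+a}$ with $a>0$, every time-stepping method needs a power of $1/\hbar$. This includes the closed system, $D=0$.

## Discussion

### Computational costs

An atom is described by $nN^d$ amplitudes and $4d$ real numbers. One step costs $N^d$ spin propagations and a few Fourier transforms.

At fixed duration, (7) asks for $O(1/\hbar\delta)$ steps. This is the same dependence on $\hbar$ as in a trajectory method that resolves Larmor precession. A fixed grid needs of order $\hbar^{-d}$ points, so for $\Lambda\lesssim1$ the saving in memory, and in work per step, is a factor of $\hbar^{-d}$ up to logarithms.

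The fifth root keeps $\nu$ modest. For $^{87}$Rb in the gradient used in [1], $G\approx1.2\times10^{-23}\,$N. If diffusion supplies the thermal momentum of a $20\,\mu$K cloud in $0.1\,$s, then $\nu\approx5$. We have not optimized the constants in (8) or run the algorithm, and we make no claim about practical running times.

### Applicability

The bandwidth assumption is mild. Suppose that $V$ has gradient $G$ and that its derivatives of order $r$ are bounded by $C_r$. Take a real Schwartz kernel whose Fourier transform equals one near the origin and is supported in the unit cube. Convolving $V$ with this kernel, rescaled by $\kappa$, gives a potential of bandwidth $\kappa$ and gradient $O(G)$. By Taylor's theorem it is within $O(C_r\kappa^{-r})$ of $V$.

A change of size $\eta$ in the potential changes the exact and simulated states by at most $2\eta T/\hbar$ each. Theorem 1 therefore holds for $V$, with $G$ increased by a constant factor and an extra error $O(C_rT/\hbar\kappa^r)$.

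The choice $\kappa=(mG/\hbar^2)^{1/3}$ has $\kappa^2\le\nu$ in the units of (4), so it costs only another logarithm in (9). The extra error is then $O(\hbar^{2r/3-1})$. It vanishes in the semiclassical limit for $r=2$, and is smaller than every power of $\hbar$ if all derivatives are bounded.

Equation (1) describes many weak kicks. We have not treated friction or rare hard collisions. The lower bounds are worst-case statements over time-dependent fields, and do not prevent surface hopping from working in a particular trap.

### Higher spatial dimensions

For $d>1$ we have located the threshold, but not the exponent below it. Up to logarithms, the memory needed to represent the state lies between $\Lambda^{\max(1/5,\,d/20)}$ and $\Lambda^{d/5}$. The exponent $1/5$ follows from Theorem 2 by adding spectator axes.

The grid is also exponential in $d$. For spinless problems with many degrees of freedom, or with weaker noise, the method of [8] is preferable whenever its accuracy is sufficient.

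## Conclusion

One trajectory and a small moving grid simulate spin–position entanglement to any accuracy, for any spin and through any level crossing. The size of the grid is set by the single number $\Lambda=m\hbar G^4/D^3$. When $\Lambda$ is of order one or less, the memory is polylogarithmic. When it is large, no method can avoid a power of $\Lambda$, and in one dimension that power is $1/5$.

# Supplementary information

We set $\hbar=m=1$ throughout, and use three standard facts.

- Let $W(t)$ be a Brownian motion with variance $Dt$ per component. The solution of (1) is $\mathbb E|\psi_W\rangle\langle\psi_W|$, where $\psi_W$ solves the Schrödinger equation with the added potential $-\dot W\cdot x$.
- A potential of gradient $G$ and bandwidth $\kappa$ is entire in $x$. The Bernstein inequalities [18], applied to its matrix elements, give:
$$
\|\partial_jV(x+ix')\|\le Ge^{\kappa|x'|_1},\qquad\|\partial_j^2V(x)\|\le\kappa G.\tag{S1}
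$$
- Unit vectors a distance $\eta$ apart give density matrices at most $2\eta$ apart in trace norm. This remains true after a partial trace.

## 1. Derivation of the error bound

In this section $\tau=1$. We first discretize time, then show that the wavefunction stays inside the window, and finally discretize space.

### 1.1 Discrete time

Define $A_y(x)=(2Dh/\pi)^{d/4}e^{-Dh|x-y|^2}$. The unnormalized wavefunction conditioned on the results $y_0,y_1,\dots$ obeys:

$$
\Psi_{k+1}=e^{-ih\hat p^2/2}A_{y_k}(\hat x)U_k(\hat x)\Psi_k,\qquad\Psi_0=\psi_0.\tag{S2}
$$

Norms of $\Psi_k$ will include integration over the results, so that $\|\Psi_k\|=1$. Let $\rho_k=\int|\Psi_k\rangle\langle\Psi_k|\,dy_0\cdots dy_{k-1}$.

**Lemma 1.** $\|\rho_k-\rho(t_k)\|_1\le2dhp_*^2$.

*Proof.* We have $\int A_y(x)A_y(x')\,dy=e^{-Dh|x-x'|^2/2}$. So $\rho_k$ is also obtained by replacing $A_{y_k}$ with the kick $e^{i[W(t_{k+1})-W(t_k)]\cdot\hat x}$ and averaging over $W$. We compare this evolution with $\psi_W$ for the same $W$.

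In each evolution, pass to the interaction picture of the motion with $V=0$. The exact state $\varphi$ and the discrete state $\varphi^h$ then evolve, for $t_k\le t<t_{k+1}$, under the respective Hamiltonians:

$$
V(\hat x+\hat pt+\alpha(t),t),\qquad V(\hat x+\hat pt_k+\alpha_k,t),
$$

where $\alpha(t)=\int_0^tW\,dt'$ and $\alpha_k=h\sum_{i=1}^kW(t_i)$.

Each component of $\alpha(t_k)-\alpha_k$ is a sum of $k$ independent centered terms of variance $Dh^3/3$. Its mean modulus is thus at most $h\sqrt{DT}$. That of $\alpha(t)-\alpha_k$ is at most $2h\sqrt{DT}$.

The commutator of $\hat p_j$ with either Hamiltonian has norm at most $G$. Hence $\|\hat p_j\varphi^h\|\le|P_0|+1/\sigma+GT$. Also, for a matrix function of position:

$$
\frac d{dt'}V(\hat x+\hat pt')=\sum_j\Big[(\partial_jV)(\hat x+\hat pt')\,\hat p_j-\frac i2(\partial_j^2V)(\hat x+\hat pt')\Big].
$$

Together with (S1), these bounds show that the difference of the two Hamiltonians, applied to $\varphi^h$, has mean norm at most $dhGp_*$. Duhamel's formula gives $\mathbb E\|\varphi-\varphi^h\|\le dhGTp_*$.

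At time $t_k$ the two interaction pictures differ by a phase and a translation through $\alpha(t_k)-\alpha_k$. The translation changes $\varphi^h$ by at most $dh\sqrt{DT}\,p_*$ on average. The two errors sum to at most $dhp_*^2$. ∎

### 1.2 Localization about the trajectory

Let $(X,P)$ be computed from the results $y_k$ by (5). Let $\Pi_x$ project onto positions in $Q(X)$, and $\Pi_p$ onto momenta in $Q(P)$, using the center at the current step.

**Lemma 2.** *Under (8), $\|(1-\Pi_x)\Psi_k\|$ and $\|(1-\Pi_p)\Psi_k\|$ are at most $\epsilon=\sqrt{2d}\,e^{-\beta/2}$ for every $k$.*

*Proof.* We use exponential weights, in the manner of Combes and Thomas [19]. Fix an axis $j$, and for real $a,b$ define:

$$
\Theta_{a,b}=e^{a(\hat x_j-X_j)+b(\hat p_j-P_j)},\qquad\mu_k(a,b)=\|\Theta_{a,b}\Psi_k\|^2.
$$

For each sequence of results, $\Psi_k$ is entire and decays faster than any exponential on every strip of bounded imaginary part. This is because that class of functions contains $\psi_0$, and is preserved by the Fourier transform and by each multiplier in (S2). On it, $e^{b\hat p_j}$ is a shift of argument by $-ib\mathbf e_j$. For the multipliers $f$ that occur below we therefore have:

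$$
\Theta_{a,b}f(\hat x)=f(\hat x-ib\mathbf e_j)\Theta_{a,b}.\tag{S3}
$$

We now move the weight backwards through one step.

*Free flight.* This replaces $\hat x$ by $\hat x+h\hat p$. By (5), the weight becomes $e^{-c(y_j-X_j)}\Theta_{a,b'}$ with the old center, where:

$$
b'=b+ha,\qquad c=h(2a+b).
$$

*Measurement.* We have $|A_y(x-ib'\mathbf e_j)|^2=e^{2Dhb'^2}A_y(x)^2$, and:

$$
\int A_y(x)^2e^{-2c(y_j-X_j)}\,dy=e^{c^2/2Dh}\,e^{-2c(x_j-X_j)}.
$$

Up to a phase, $e^{-c(\hat x_j-X_j)}\Theta_{a,b'}$ equals $\Theta_{a',b'}$ with $a'=a-c$.

*Spin evolution.* By (S1), $V(x-ib'\mathbf e_j)$ is within $G|b'|e^{\kappa|b'|}$ of a Hermitian matrix. Hence $\|U_k(x-ib'\mathbf e_j)\|\le\exp(hG|b'|e^{\kappa|b'|})$.

Combining the three stages by means of (S3):

$$
\mu_{k+1}(a,b)\le\exp\Big[2Dhb'^2+\frac{c^2}{2Dh}+2hG|b'|e^{\kappa|b'|}\Big]\mu_k(a',b').\tag{S4}
$$

The map $(a,b)\to(a',b')$ has the matrix:

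$$
(1-h)\begin{pmatrix}1&0\\0&1\end{pmatrix}+h\begin{pmatrix}-1&-1\\1&1\end{pmatrix},
$$

and the last matrix squares to zero. Put $r_i=(1-h)^i$ and $u_i=ih(1-h)^{i-1}$. After $i$ iterations:

$$
\begin{aligned}
(\lambda,0)&\to(a_i,b_i)=\lambda(r_i-u_i,\;u_i),&c_i&=h\lambda(2r_i-u_i),\\
(0,\lambda)&\to(a_i,b_i)=\lambda(-u_i,\;r_i+u_i),&c_i&=h\lambda(r_i-u_i).
\end{aligned}
$$

The numbers $r_i$ and $u_i$ are the binomial probabilities of zero and of one success in $i$ trials, so $r_i+u_i\le1$. Also $h\sum_ir_i=h\sum_iu_i=1$. In both cases it follows that:

$$
|a_i|,|b_i|\le|\lambda|,\qquad|c_i|\le2h|\lambda|,\qquad h\sum_i|b_i|\le2|\lambda|,\qquad\sum_i|c_i|\le3|\lambda|.
$$

The exponents in (S4) thus sum to at most $(4D+3/D)\lambda^2+4G|\lambda|e^{\kappa|\lambda|}$, however many steps there are. For the initial Gaussian, $\mu_0(a_k,b_k)=\exp(2a_k^2\sigma^2+b_k^2/2\sigma^2)\le e^{2w\lambda^2}$.

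Put $v=7\nu+2w$. By (4), whenever $\kappa|\lambda|\le\frac12$:

$$
\mu_k(\lambda,0),\;\mu_k(0,\lambda)\le\exp\big(v\lambda^2+7\sqrt\nu\,|\lambda|\big).
$$

By Markov's inequality, the probability beyond any one face of either window is at most $\exp(-\lambda L+v\lambda^2+7\sqrt\nu\,\lambda)$, for $\lambda>0$ in this range.

Choose $\lambda=\min\{\sqrt{\beta/v},\,1/2\kappa\}$. Then $v\lambda\le\sqrt{v\beta}$ and $\beta/\lambda\le\sqrt{v\beta}+2\kappa\beta$. So (8) makes the exponent at most $-\beta$. Each window has $2d$ faces. ∎

### 1.3 The periodic grid

Define a *wrapped* step from (S2) as follows. In $U_k$ and $A_y$, replace $x$ by its representative modulo $L\mathbb Z^d$ in $Q(X)$. In the free flight, replace $p$ by its representative modulo $L\mathbb Z^d$ in $Q(P')$.

The two halves of a wrapped step are isometries. They agree with the corresponding halves of (S2) on the ranges of $\Pi_x$ and $\Pi_p$ respectively. Since $\Pi_p$ commutes with free flight, Lemma 2 applies to both halves. Replace the half-steps one at a time, starting from the last. Each replacement costs at most $2\epsilon$, so $k$ wrapped steps give a vector within $4k\epsilon$ of $\Psi_k$.

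We next show that the algorithm performs wrapped steps exactly. For $x\in s+\Delta\mathbb Z^d$, the Zak transform [20] is:

$$
(\mathcal Z\psi)_{s,u}(x)=\Delta^{d/2}\sum_{l\in\mathbb Z^d}e^{-iLu\cdot l}\psi(x+Ll)\;\propto\sum_{p\in u+\Delta\mathbb Z^d}\hat\psi(p)e^{ip\cdot x}.\tag{S5}
$$

The second form is Poisson's summation formula. For given offsets, (S5) is determined by its values on any one position grid. By Parseval's identity, $\mathcal Z$ is an isometry if the squared norm is summed over that grid and averaged over $s$ and $u$. From now on, norms include this average.

The first form shows that an $L$-periodic function of $\hat x$ acts by multiplication on the position grid. The second shows that an $L$-periodic function of $\hat p$ multiplies the coefficients $c(p)$ of step 4. A wrapped step therefore acts separately for each $(s,u)$, and its action is steps 1 to 4 without normalization.

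Let $\Phi_k$ be the algorithm's vector without the normalizations of step 2. For fixed offsets its squared norm is the probability density of the results $y$. Hence $\tilde\rho(t_k)$ is the partial trace of $|I\Phi_k\rangle\langle I\Phi_k|$ over results and offsets. It remains to control sampling and interpolation.

**Lemma 3.** *Let $\epsilon_x=\|(1-\Pi_x)\psi\|$ and $\epsilon_p=\|(1-\Pi_p)\psi\|$. Then:*

$$
\|I\mathcal Z\Pi_x\psi-\psi\|\le\epsilon_x+\sqrt2(\epsilon_x+\epsilon_p),\qquad\|I\mathcal Z\psi-\psi\|\le2\epsilon_x+\sqrt2(\epsilon_x+\epsilon_p).
$$

*Proof.* Put $\psi_1=\Pi_x\psi$. On the position grid, $\mathcal Z\psi_1=\Delta^{d/2}\psi_1$. By (6), Poisson's formula and $L\Delta=2\pi$, the Fourier transform of $I\mathcal Z\psi_1$ is:

$$
\mathbf 1_{Q(P)}(p)\sum_{l\in\mathbb Z^d}\hat\psi_1(p+Ll)\,e^{iLl\cdot s}.
$$

The terms are orthogonal under the average over $s$. Those with $l\ne0$ have total squared norm $\|(1-\Pi_p)\psi_1\|^2$. So does the part of $\hat\psi_1$ that is missing outside $Q(P)$. Thus:

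$$
\|I\mathcal Z\psi_1-\psi_1\|=\sqrt2\,\|(1-\Pi_p)\psi_1\|\le\sqrt2(\epsilon_x+\epsilon_p).
$$

Both claims follow, since $I\mathcal Z$ is an isometry. ∎

*Proof of Theorem 1.* The initial vector $\Phi_0$ is $\mathcal Z\Pi_x\psi_0$, normalized for each offset. Since $I$ is an isometry and $\|\psi_0\|=1$, normalizing changes it by at most $\|I\mathcal Z\Pi_x\psi_0-\psi_0\|\le4\epsilon$. Hence $\|\Phi_0-\mathcal Z\psi_0\|\le5\epsilon$.

The wrapped steps add at most $4k\epsilon$. Interpolation adds at most $5\epsilon$, by Lemma 3 applied for each sequence of results. So $\|I\Phi_k-\Psi_k\|\le(4J+10)\epsilon$, and:

$$
\|\tilde\rho(t_k)-\rho_k\|_1\le28J\epsilon=\frac{28\sqrt2}{80}\,\delta<\frac\delta2.
$$

Lemma 1 and (7) contribute at most another $\delta/2$. ∎

## 2. Derivation of the lower bounds

### 2.1 Coherence that survives the noise

**Lemma 4.** *Let $\psi$ be the solution with $D=0$, and let $\chi=\mathbb E\psi_W$. Then:*

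$$
\eta^2:=\|\chi(T)-\psi(T)\|^2\le\frac D4\int_0^T\|\hat x\psi(t)\|^2dt,\qquad\big\|\rho(T)-|\psi(T)\rangle\langle\psi(T)|\big\|_1\le4\eta.
$$

*Proof.* Averaging over the noise gives $\dot\chi=-iH\chi-\frac D2\hat x^2\chi$, where $H=\hat p^2/2+V$. With $\zeta=\chi-\psi$:

$$
\frac d{dt}\|\zeta\|^2=-D\|\hat x\zeta\|^2-D\,\mathrm{Re}\langle\hat x\zeta|\hat x\psi\rangle\le\frac D4\|\hat x\psi\|^2.
$$

For the second claim, $\rho-|\chi\rangle\langle\chi|$ is positive and has trace $1-\|\chi\|^2\le2\eta$. The operator $|\chi\rangle\langle\chi|$ is within $2\eta$ of $|\psi\rangle\langle\psi|$. ∎

### 2.2 Proof of Theorem 2

Let $K=\lfloor\sigma GT/2\rfloor$. We may assume $K\ge2$. Draw independent uniform signs $f_1,\dots,f_K$. At time $(j-\frac12)T/K$, apply the instantaneous pulse:

$$
\sqrt{1-1/K}-if_j\hat\sigma_x/\sqrt K.
$$

Call the resulting state $\rho_f$. Finite pulses are considered below. We will construct a test vector $v_f$ that overlaps well with $\rho_f$, and show that no short list of states can do the same.

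*The test vector.* Let $\psi_j$ be the noiseless final state when $\hat\sigma_x$ is applied at the $j$th pulse time and nothing is done at the others. It is a Gaussian of momentum width $1/2\sigma$. The mean momenta of $\psi_j$ and $\psi_l$ differ by $2GT|j-l|/K\ge4|j-l|/\sigma$. Integrating the product of their moduli in momentum space gives:

$$
|\langle\psi_j|\psi_l\rangle|\le e^{-8(j-l)^2}.
$$

Their Gram matrix therefore has norm at most $\Gamma=1.001$. Put $v_f=K^{-1/2}\sum_jf_j\psi_j$, so that $\|v_f\|^2\le\Gamma$.

*Its overlap with the true state.* Along each single-flip path the mean position is at most $GT^2/2$. The position variance is at most $\sigma^2+T^2/4\sigma^2$, and $2/GT\le\sigma\le GT^2$. Thus $\|\hat x\psi_j(t)\|^2\le\frac{21}{16}G^2T^4$. By Lemma 4, the noise average $\chi_j$ along this path satisfies $\|\chi_j-\psi_j\|\le0.11$.

Expand the noisy state $\psi_{f,W}$ in products of the signs. Only the terms linear in $f$ survive in the following average:

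$$
\mathbb E_{f,W}\langle v_f|\psi_{f,W}\rangle=-i\Big(1-\frac1K\Big)^{(K-1)/2}\frac1K\sum_j\langle\psi_j|\chi_j\rangle.
$$

Since $(1-1/K)^{K-1}\ge1/e$, Jensen's inequality gives:

$$
\mathbb E_f\langle v_f|\rho_f|v_f\rangle\ge0.89^2/e>0.291.
$$

This strict inequality persists for short enough finite pulses, because their propagators converge strongly and there are finitely many $f$. A trace-norm error of $\frac1{10}$ lowers each overlap by at most $\Gamma/20$. Therefore:

$$
\mathbb E_f\langle v_f|\tilde\rho_f|v_f\rangle\ge0.24.\tag{S6}
$$

*Its overlap with a list.* For a fixed density matrix $\varrho$ we have $K\langle v_f|\varrho|v_f\rangle=f^{\mathsf T}Bf$, with $B_{jl}=\mathrm{Re}\langle\psi_j|\varrho|\psi_l\rangle$. The matrix $B$ is positive, and its trace is at most $\Gamma$.

Let $e$ be a real unit vector and $z$ a standard normal variable. Using $\cosh t\le\exp(t^2/2)$:

$$
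\mathbb E_f\exp\frac{(f\cdot e)^2}4=\mathbb E_z\mathbb E_f\exp\frac{z\,f\cdot e}{\sqrt2}\le\mathbb E_z\exp\frac{z^2}4=\sqrt2.
$$

Diagonalizing $B$ and using convexity gives $\mathbb E_f\exp(f^{\mathsf T}Bf/4\Gamma)\le\sqrt2$. For a list of $2^M$ states, bound the maximum of the exponentials by their sum and apply Jensen's inequality:

$$
K\,\mathbb E_f\max_\varrho\langle v_f|\varrho|v_f\rangle\le4\Gamma\ln\big(2^M\sqrt2\big)\le2.78\,(M+\tfrac12).
$$

The same bound holds after averaging over random lists. Comparison with (S6) gives $M+\frac12\ge K/12$. ∎

### 2.3 Proof of Theorem 3

We realize a form of the hidden matching problem [21] as a Stern–Gerlach interferometer. The use of hypercontractivity for such problems is due to [22]. Set $T=1$, so that $G$ is large and $DG^2\le c$. Constants $C$ depend only on $d$.

*The fields.* Let $\ell$ be a large constant, and put $K=\lfloor G/16\ell\rfloor$ and $\sigma=K\ell$. The atom starts with spin along $+x$, in the centered Gaussian $g$ of width $\sigma$.

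Tile space with cubes of side $\ell$ centered on the points $\ell i$, $i\in\mathbb Z^d$. Give each cube with $|i|_\infty\le2K$ an independent uniform sign $f_i$, and give the others the sign $+1$. Let $f(x)$ be the resulting step function, and let $\vartheta=\pi(1-f)/2$.

Fix a Schwartz probability density whose Fourier transform is supported in the unit cube. Dilate it by $\sqrt\ell$, and convolve it with $\vartheta$ to obtain $\tilde\vartheta$. This function has bandwidth at most one. Its first derivatives are bounded by $C/\sqrt\ell$, and its second derivatives by $C/\ell$.

Draw $q$ uniformly from $\{1,\dots,K\}^d$, and apply:

$$
V=\hat\sigma_z\times\begin{cases}2\tilde\vartheta(x),&0<t<\frac12,\\-16\ell\,q\cdot x,&\frac12<t<\frac34,\\+16\ell\,q\cdot x,&\frac34<t<1.\end{cases}
$$

The gradient is at most $G$ once $c$ is small enough.

*The final state.* We claim that the final state is close to:

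$$
\psi_*=\frac{(fg)(x-\ell q)\,|{\uparrow}\rangle+(fg)(x+\ell q)\,|{\downarrow}\rangle}{\sqrt2}.
$$

There are three errors to bound.

First, $\|\hat p^2e^{-2it\tilde\vartheta\hat\sigma_z}\psi_0\|\le C/\ell$ for $0\le t\le\frac12$. Neglecting the kinetic energy during the first half thus costs at most $C/\ell$. The noiseless propagator of the second half is exactly free flight followed by a translation through $\ell q\hat\sigma_z$, times a phase. The phase is even in the force, and so is common to both spins. Neglecting this free flight costs another $C/\ell$.

Second, $e^{-i\vartheta\hat\sigma_z}=f$. At a distance $r$ from the nearest cube face, $|\tilde\vartheta-\vartheta|\le C\min(1,\sqrt\ell/r)$. The mean square of this bound over a cube is at most $C/\sqrt\ell$. Since $\sigma\ge\ell$, we have $\ell^d\sum_{\rm cubes}\sup g^2\le C$. Hence $\|(\tilde\vartheta-\vartheta)g\|\le C\ell^{-1/4}$.

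Third, the Heisenberg equations give $\|\hat x_j\psi(t)\|\le\sigma+1/2\sigma+G/2\le G$ for the noiseless state. By Lemma 4, the noise costs at most $C\sqrt c$.

Altogether:

$$
\big\|\rho(1)-|\psi_*\rangle\langle\psi_*|\big\|_1\le C(\ell^{-1/4}+\sqrt c).\tag{S7}
$$

*The score.* Suppose that a sample lies in cube $i$ and has $\hat\sigma_x$ value $\varsigma=\pm1$. Give it the score $\varsigma f_{i-q}f_{i+q}$ if $|i|_\infty\le K$, and zero otherwise. In the state $\psi_*$, the mean score is:

$$
\int_{|x|_\infty\le(K+\frac12)\ell}g(x-\ell q)\,g(x+\ell q)\,dx\ge e^{-d/2}(0.68)^d\ge\gamma,\qquad\gamma=0.4^d.
$$

Take $\delta_0=\gamma/8$. Choose $\ell$, and then $c$, so that (S7) is at most $\gamma/4$. An accurate method then has a mean score of at least $\gamma/2$.

*The memory.* Fix the method's random numbers at values for which the score, averaged over $f$ and $q$, is at least $\gamma/2$. The record $\omega$ at time $\frac12$ is then a function of $f$. The output $(i_q,\varsigma_q)$ is a function of $\omega$ and $q$. For each of the $2^M$ records define:

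$$
S_\omega(f)=K^{-d}\sum_{q:\,|i_q|_\infty\le K}\varsigma_q\,f_{i_q-q}f_{i_q+q}.
$$

Different $q$ give different pairs of cubes, so the monomials are orthonormal and $\mathbb E_fS_\omega^2\le K^{-d}$.

The Bonami inequality [23] states that $\|S\|_r\le(r-1)\|S\|_2$ for $r\ge2$, where $S$ is any polynomial of degree two in independent uniform signs and $\|S\|_r=(\mathbb E|S|^r)^{1/r}$. Taking $r=M+2$:

$$
\frac\gamma2\le\mathbb E_f\max_\omega|S_\omega(f)|\le\Big(\sum_\omega\mathbb E_f|S_\omega|^r\Big)^{1/r}\le2(M+1)K^{-d/2}.
$$

Thus $M+1\ge\gamma K^{d/2}/4$. Since $K\ge G/32\ell$, this gives $M\ge cG^{d/2}$ after decreasing $c$ if necessary. Restoring units gives (12). ∎
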